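\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Extremal solutions of semi-linear evolution equations
  via dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Mathematics Subject Classification (2020):}
  34G20, 47D06, 47H07}
\footnotetext{\textbf{Keywords:} Positive semigroup, ordered Banach space,
  sub- and super-solutions, monotone iteration, convergence to equilibrium}

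\begin{abstract}
  We give a short proof of a theorem of Arendt and Daners on the extremal
  mild solutions of $\dot u+Au=F(u)$ and their convergence to extremal
  equilibria. Its two cases, an order continuous norm and a compact
  semigroup, are treated together. One lemma, an immediate consequence of
  dominated convergence, yields both the solutions and their limits as
  $t\to\infty$. No compactness of the fixed point map or of orbits has to be
  established, and the theorem is obtained under a weaker hypothesis.
\end{abstract}

\section{Introduction}
Monotone iteration between a sub- and a super-solution is a classical way of
solving semi-linear elliptic and parabolic problems, see Amann \cite{amann}
and Sattinger \cite{sattinger}. Arendt and Daners \cite[Theorem~1.2]{AD}
proved a general version for positive semigroups on ordered Banach spaces,
covering existence, comparison and long-time behaviour. The purpose of this
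note is to give a simpler proof of their theorem.

The setting is that of \cite{AD}. Let $E$ be a real Banach space, ordered by a
closed convex cone $E_+$ with $E_+\cap(-E_+)=\{0\}$. The cone is assumed to be
\emph{normal}: every order interval $[a,b]:=\{x\in E\colon a\le x\le b\}$ is
norm bounded. One says that $E$ has \emph{order continuous norm} if all
increasing sequences contained in an order interval are norm convergent. Let
$-A$ generate a $C_0$-semigroup $(S(t))_{t\ge0}$ on $E$ which is
\emph{positive}, that is, leaves $E_+$ invariant. Fix
$\underline u\le\overline u$ in $E$ and a continuous map
$F\colon[\underline u,\overline u]\to E$. It is called \emph{quasi-increasing}
if $v\mapsto F(v)+\mu v$ preserves the order for some $\mu\in\mathbb R$. Put
\[
  X:=C([0,\infty),[\underline u,\overline u]),
\]
order $X$ pointwise, and regard the elements of $[\underline u,\overline u]$
as constant functions. Given $u_0\in[\underline u,\overline u]$, a \emph{mild
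solution} of
\begin{equation}\label{eq:cauchy}
  \dot u(t)+Au(t)=F(u(t))\quad(t>0),\qquad u(0)=u_0,
\end{equation}
is a function $u\in X$ with
\begin{equation}\label{eq:mild}
  u(t)=S(t)u_0+\int_0^tS(s)F(u(t-s))\,ds\qquad(t\ge0).
\end{equation}
An \emph{equilibrium} is an element
$v\in D(A)\cap[\underline u,\overline u]$ with $Av=F(v)$. We write $A'$ for
the adjoint of $A$, and $E_+'$ for the set of functionals in $E'$ that are
non-negative on $E_+$.

\begin{definition}[Weak sub- and super-solutions]
  The elements $\underline u\le\overline u$ form an \emph{ordered pair of weak
  sub- and super-solutions} if, for every $v'\in D(A')\cap E_+'$,
  \begin{equation}\label{eq:weak}
    \langle\underline u,A'v'\rangle\le\langle F(\underline u),v'\rangle
    \qquad\text{and}\qquad
    \langle\overline u,A'v'\rangle\ge\langle F(\overline u),v'\rangle.
  \end{equation}
\end{definition}

In \cite{AD} either $E$ has order continuous norm, or $S(t)$ is compact for
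all $t>0$. By Lemma~\ref{lem:H}, both are special cases of the following
condition.
\begin{enumerate}
\item[(H)] If $t>0$ and $(x_n)$ is an increasing sequence contained in an
  order interval of $E$, then $(S(t)x_n)$ converges in norm.
\end{enumerate}

\begin{theorem}\label{thm:main}
  Let $-A$ generate a positive $C_0$-semigroup $(S(t))_{t\ge0}$ on an ordered
  Banach space $E$ with normal cone. Let
  $F\in C([\underline u,\overline u],E)$ be quasi-increasing, where
  $\underline u,\overline u$ is an ordered pair of weak sub- and
  super-solutions. Assume that $E$ has order continuous norm, or that $S(t)$
  is compact for all $t>0$, or merely that {\upshape(H)} holds.
  \begin{enumerate}[\upshape(i)]
  \item For every $u_0\in[\underline u,\overline u]$, problem
    \eqref{eq:cauchy} has mild solutions $u_{\min}$ and $u_{\max}$ such that
    $u_{\min}\le u\le u_{\max}$ for each of its mild solutions $u$.
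  \item The maps $u_0\mapsto u_{\min}$ and $u_0\mapsto u_{\max}$ from
    $[\underline u,\overline u]$ to $X$ preserve the order.
  \item Let $U_{\min}$ be the minimal mild solution starting at $\underline u$
    and $U_{\max}$ the maximal one starting at $\overline u$. Then
    $U_{\min}\le u\le U_{\max}$ for every mild solution $u\in X$, whatever its
    initial value.
  \item As functions of $t$, $U_{\min}$ increases and $U_{\max}$ decreases.
    The norm limits
    \[
      u_*:=\lim_{t\to\infty}U_{\min}(t),\qquad
      u^*:=\lim_{t\to\infty}U_{\max}(t)
    \]
    exist and are equilibria, and $u_*\le v\le u^*$ for every equilibrium
    $v\in[\underline u,\overline u]$.
  \end{enumerate}
\end{theorem}

The difficulty lies in two limits: that of the monotone iterates, and that of
$U_{\min}(t)$ as $t\to\infty$. In \cite{AD} each of them is treated separately
under each of the two hypotheses. For a compact semigroup, the first rests on
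the compactness of the fixed point map in $L^1_{\mathrm{loc}}([0,\infty),E)$.
That is derived from the norm continuity of the semigroup, a truncation, the
Arzel\`a--Ascoli theorem and a diagonal argument \cite[Lemma~2.5]{AD}; compare
\cite[Theorem~3.1]{li} for periodic problems. The second rests on the relative
compactness of orbits \cite[Proposition~5.2]{AD}.

We apply the hypothesis to the \emph{integrand} in \eqref{eq:mild} instead. In
both limit processes, for fixed $s>0$, the fixed operator $S(s)$ acts on an
increasing sequence in an order interval. So the integrand converges by (H),
and the integral converges by dominated convergence. This is
Lemma~\ref{lem:key}, and it replaces all the compactness arguments just
listed. The equivalent monotone norm of \cite[Lemma~A.3]{AD} and the weak
characterisation of mild solutions in \cite[Proposition~2.1]{AD} are not
needed either.

\begin{remark}
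  (a) The outline of the proof is the classical one, and we take it from
  \cite{AD}: the scaling, the iteration, the use of time translation for the
  monotonicity of $U_{\min}$, and the identification of its limit through the
  integral formula for $A^{-1}$. When monotone order bounded sequences
  converge in $E$ itself, passing to the limit in the iteration by dominated
  convergence is well known, see \cite[Lemmas~2.3 and~3.6]{AD} or
  \cite[Theorem~3.3]{li}. What is added here is that such an argument also
  covers compact semigroups and the limit $t\to\infty$.

  (b) Asking for convergence only along monotone sequences is a familiar idea
  in the fixed point theory of increasing maps \cite{HL,kras}. On a Banach
  lattice, the operators with the property required of $S(t)$ in (H) are the
  order weakly compact operators of Dodds \cite{dodds}. Chen and Mu \cite{CM}
  avoid compactness of the semigroup in another way, through a condition on
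  the non-linearity involving a measure of non-compactness. None of these
  results is used below.
\end{remark}

\section{Mild solutions as fixed points}\label{sec:fixed}
In this section we normalise the problem and show that the right hand side of
\eqref{eq:mild} defines an increasing map of $X$ into itself.

Besides the theorems of Fubini and Lebesgue for Bochner integrals, the proof
of Theorem~\ref{thm:main} uses only the following textbook facts. By the
Hahn--Banach theorem, $x\ge0$ if and only if $\langle x,v'\rangle\ge0$ for all
$v'\in E_+'$. In particular, limits and integrals preserve inequalities. A
$C_0$-semigroup is exponentially bounded and satisfies
\begin{equation}\label{eq:generator}
  x-S(t)x=\int_0^tS(s)Ax\,ds\qquad(x\in D(A),\ t\ge0).
\end{equation}
If $\|S(t)\|$ decays exponentially, then $A$ is invertible and
\begin{equation}\label{eq:inverse}
  A^{-1}x=\int_0^\infty S(s)x\,ds\qquad(x\in E);
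\end{equation}
see \cite[Proposition~I.5.5, Lemma~II.1.3 and Theorem~II.1.10]{EN}. For
$f\in C([0,\infty),E)$ we write $(S*f)(t):=\int_0^tS(s)f(t-s)\,ds$. This is a
continuous function of $t$, since the integrand is jointly continuous in
$(s,t)$.

\begin{lemma}[Scaling]\label{lem:scaling}
  For $\mu\in\mathbb R$, replacing $A$ and $F$ by $A+\mu I$ and $F+\mu I$ does
  not change the mild solutions of \eqref{eq:cauchy}.
\end{lemma}
\begin{proof}
  The new semigroup is $S_\mu(t):=e^{-\mu t}S(t)$. For $x\in E$,
  \[
    \mu\int_0^tS_\mu(s)S(t-s)x\,ds=(1-e^{-\mu t})S(t)x=S(t)x-S_\mu(t)x.
  \]
  By Fubini's theorem it follows that $\mu S_\mu*(S*f)=S*f-S_\mu*f$ for
  continuous $f$. Hence $u=S(\cdot)u_0+S*F(u)$ implies
  \[
    \mu S_\mu*u=u-S_\mu(\cdot)u_0-S_\mu*F(u),
  \]
  that is, $u=S_\mu(\cdot)u_0+S_\mu*(F(u)+\mu u)$. For the converse, scale the
  new problem by $-\mu$.
\end{proof}

Scaling clearly leaves the equilibria, the inequalities \eqref{eq:weak} and
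all other hypotheses of Theorem~\ref{thm:main} unchanged. Taking $\mu$ large,
we may therefore assume until the end of Section~\ref{sec:asymptotics} that
$F$ is increasing and that $\|S(s)\|\le Me^{-s}$ for some $M$ and all $s\ge0$.
Then $F$ takes its values in the bounded set
$[F(\underline u),F(\overline u)]$, so there is a constant $C$ with
\begin{equation}\label{eq:bound}
  \|S(s)F(v)\|\le Ce^{-s}\qquad(s\ge0,\ v\in[\underline u,\overline u]).
\end{equation}

\begin{lemma}[Invariance]\label{lem:invariance}
  Let $u_0\in[\underline u,\overline u]$. Then $G(u):=S(\cdot)u_0+S*F(u)$
  defines an increasing map $G\colon X\to X$.
\end{lemma}
\begin{proof}
  The map $G$ is increasing because $F$ and all $S(s)$ are. So it suffices to
  show that $\underline u\le G(\underline u)$ and
  $G(\overline u)\le\overline u$. Fix $t\ge0$ and $v'\in E_+'$, and define
  $w'\in E_+'$ by
  \[
    \langle x,w'\rangle:=\int_0^t\langle S(s)x,v'\rangle\,ds\qquad(x\in E).
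  \]
  By \eqref{eq:generator} we have
  $\langle Ax,w'\rangle=\langle x-S(t)x,v'\rangle$ for $x\in D(A)$. Thus
  $w'\in D(A')$ and $A'w'=v'-S(t)'v'$. Testing \eqref{eq:weak} with $w'$ gives
  $\langle\underline u-S(t)\underline u,v'\rangle
  \le\langle F(\underline u),w'\rangle$. Since $v'\in E_+'$ was arbitrary and
  $\underline u\le u_0$,
  \[
    \underline u\le S(t)\underline u+\int_0^tS(s)F(\underline u)\,ds
    \le G(\underline u)(t).
  \]
  For $\overline u$ the same holds with all inequalities reversed.
\end{proof}

\section{Monotone sequences and convergence}\label{sec:convergence}
We first check that (H) contains the two cases considered in \cite{AD}.

\begin{lemma}\label{lem:H}
  If $E$ has order continuous norm, or if $S(t)$ is compact for all $t>0$,
  then {\upshape(H)} holds.
\end{lemma}
\begin{proof}
  Let $t$ and $(x_n)$ be as in (H). In the first case $(x_n)$ itself
  converges. In the second case the sequence $y_n:=S(t)x_n$ is increasing, and
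  it is relatively compact because $(x_n)$ is bounded. Let $y$ and $z$ be
  cluster points of $(y_n)$. As the cone is closed, $y_n\le y$ for all $n$,
  and hence $z\le y$. By symmetry $y=z$. A relatively compact sequence with
  only one cluster point converges.
\end{proof}

We assume (H) for the rest of the proof. It enters only through the next
lemma, whose first part produces limits and whose second part identifies them.

\begin{lemma}[Convergence under the integral]\label{lem:key}
  Let $0\le t_n\le t_{n+1}$ and $t_n\to\tau\in[0,\infty]$. Let
  $g_n\colon[0,t_n]\to[\underline u,\overline u]$ be continuous, with
  $g_n\le g_{n+1}$ on $[0,t_n]$.
  \begin{enumerate}[\upshape(a)]
  \item The integrals $\int_0^{t_n}S(s)F(g_n(s))\,ds$ converge in $E$ as
    $n\to\infty$.
  \item If $g_n(s)\to g(s)$ for each $s\in(0,\tau)$, then their limit is
    $\int_0^\tau S(s)F(g(s))\,ds$.
  \end{enumerate}
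\end{lemma}
\begin{proof}
  Fix $s\in(0,\tau)$. The vectors $F(g_n(s))$ are defined for large $n$ and
  form an increasing sequence in $[F(\underline u),F(\overline u)]$. By (H),
  $S(s)F(g_n(s))$ converges. In case (b) the limit is $S(s)F(g(s))$, as $F$ is
  continuous. Extend the integrands by zero to $(0,\tau)$. By \eqref{eq:bound}
  their norms are at most $Ce^{-s}$, so both claims follow by dominated
  convergence.
\end{proof}

\section{Existence and comparison of extremal solutions}\label{sec:existence}
We now prove parts (i)--(iii) of Theorem~\ref{thm:main}. Replacing $E_+$ by
$-E_+$ interchanges the roles of $\underline u$ and $\overline u$, and of
minimal and maximal solutions. It preserves all our assumptions; for (H), pass
from $(x_n)$ to $(-x_n)$. Here and in the next section it is therefore enough
to prove the assertions about $u_{\min}$, $U_{\min}$ and $u_*$.

\begin{proposition}[Minimal solution]\label{prop:minimal}
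  For every $u_0\in[\underline u,\overline u]$ there is a mild solution
  $u_{\min}$ of \eqref{eq:cauchy} such that $u_{\min}\le u$ for every mild
  solution $u\in X$ with initial value $u(0)\ge u_0$.
\end{proposition}
\begin{proof}
  Put $w_0:=\underline u$ and $w_{n+1}:=G(w_n)$, that is,
  \[
    w_{n+1}(t)=S(t)u_0+\int_0^tS(s)F(w_n(t-s))\,ds.
  \]
  By Lemma~\ref{lem:invariance} and induction, $(w_n)$ is an increasing
  sequence in $X$. We apply Lemma~\ref{lem:key} with $t_n=t$ and
  $g_n(s)=w_n(t-s)$. By part (a), the limit
  $u_{\min}(t):=\lim_nw_n(t)\in[\underline u,\overline u]$ exists for every
  $t\ge0$. Part (b) then shows that $u_{\min}$ satisfies \eqref{eq:mild}.
  Consequently, for each $T>0$,
  \[
    \sup_{0\le t\le T}\|u_{\min}(t)-w_{n+1}(t)\|
    \le M\int_0^T\|F(u_{\min}(s))-F(w_n(s))\|\,ds\longrightarrow0
  \]
  by dominated convergence. So $u_{\min}$ is continuous, and hence a mild
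  solution.

  If $u\in X$ is a mild solution with $u(0)\ge u_0$, then
  $G(u)=u-S(\cdot)(u(0)-u_0)\le u$. Now $w_0\le u$, and $w_n\le u$ implies
  $w_{n+1}\le G(u)\le u$. In the limit, $u_{\min}\le u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\/{\upshape(i)--(iii)}]
  All three are cases of Proposition~\ref{prop:minimal}. For (i) take
  $u(0)=u_0$. For (ii) let $u$ be the minimal solution with an initial value
  $\tilde u_0\ge u_0$. For (iii) take $u_0=\underline u$.
\end{proof}

\section{Asymptotic behaviour}\label{sec:asymptotics}
The last part of the theorem comes from the same lemma, now applied to the
time translates of a single solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}\/{\upshape(iv)}]
  Write $U:=U_{\min}$ and let $h\ge0$. Splitting the integral in the formula
  \eqref{eq:mild} for $U(t+h)$ at $s=t$ gives
  \[
    U(t+h)=S(t)U(h)+\int_0^tS(s)F(U(t+h-s))\,ds.
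  \]
  Thus $U(\cdot+h)$ is a mild solution, and (iii) yields $U\le U(\cdot+h)$. So
  $U$ is increasing.

  Let $0\le t_n\uparrow\infty$. Then $S(t_n)\underline u\to0$ and
  \begin{equation}\label{eq:U}
    U(t_n)=S(t_n)\underline u+\int_0^{t_n}S(s)F(U(t_n-s))\,ds.
  \end{equation}
  As $U$ is increasing, Lemma~\ref{lem:key}(a) applies to $g_n(s)=U(t_n-s)$
  and shows that $(U(t_n))$ converges. Any two such sequences $(t_n)$ are
  subsequences of a third, so the limit does not depend on $(t_n)$. Hence
  $u_*=\lim_{t\to\infty}U(t)\in[\underline u,\overline u]$ exists. In
  particular $g_n(s)\to u_*$ for all $s>0$. By \eqref{eq:U},
  Lemma~\ref{lem:key}(b) and \eqref{eq:inverse},
  \[
    u_*=\int_0^\infty S(s)F(u_*)\,ds=A^{-1}F(u_*),
  \]
  so $u_*$ is an equilibrium. Finally, by \eqref{eq:generator} every
  equilibrium $v$ is a constant mild solution. Therefore $U\le v$ by (iii),
  and $u_*\le v$.
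\end{proof}

\section{Examples}
The proof of Theorem~\ref{thm:main} is complete. We close by showing that (H)
is strictly weaker than the hypothesis of \cite{AD}, and that it cannot simply
be omitted.

\begin{example}[Heat semigroup on the whole space]
  Let $E=C_0(\mathbb R^N)$ and let $S(t)$ be convolution with the Gaussian
  kernel $k_t$. The norm is not order continuous. No $S(t)$ is compact, since
  it is non-zero and commutes with translations. To verify (H), let $(f_n)$ be
  an increasing sequence in $[a,b]$ with pointwise limit $f$, and let $t>0$.
  As $f$ is bounded and measurable, $k_t*f$ is continuous. It lies between
  $S(t)a$ and $S(t)b$, and so belongs to $E$. The functions $S(t)f_n$ increase
  pointwise to $k_t*f$. By Dini's theorem on the one-point compactification of
  $\mathbb R^N$, the convergence is uniform.
\end{example}

\begin{example}[Non-existence without (H)]
  We add a parameter to the scalar equation of \cite[Example~6.2]{AD}, in the
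  spirit of Dieudonn\'e's counterexample to Peano's theorem \cite{dieudonne}.
  Let $E=C([-1,1])$, $A=I$, $F(v)=\operatorname{sign}(v)\sqrt{|v|}$,
  $\underline u=-1$ and $\overline u=1$. The cone is normal, the semigroup is
  positive, $F$ is continuous and increasing, and $\pm1$ are equilibria.
  Suppose that $u$ is a mild solution with $u_0(x)=x$. For $x\ne0$ the
  function $y(t)=u(t)(x)$ solves
  $\dot y+y=\operatorname{sign}(y)\sqrt{|y|}$ with $y(0)=x$. This equation is
  locally Lipschitz away from $0$, so necessarily
  \[
    u(t)(x)=\operatorname{sign}(x)\bigl(1-(1-\sqrt{|x|})e^{-t/2}\bigr)^2.
  \]
  For $t>0$ this has a jump at $x=0$, contradicting $u(t)\in E$.
\end{example}

\end{document}
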